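# The Exact Error of the Gaussian-Remainder Hierarchy for Sums with Big-Jump Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ relative error of the Gaussian-remainder hierarchy for the density of a sum of $N$ independent stretched-exponential variables. The worst error over the center, the condensation transition and the far tail is given by two incomplete gamma functions, both at fixed truncation order and at an order that grows with $N$. A fixed truncation is uniformly accurate if and only if the stretching exponent $\alpha$ lies below an explicit threshold. Below the threshold we obtain the rate and its constant. Above it we obtain the asymptotically exact number of sectors required. With a Gaussian mixture as the reference density, the first-order formula attains uniform relative error of any prescribed polynomial order, for every $0<\alpha<1$. No smoothness of the tail is assumed. We also prove a uniform error bound for finite-variance power laws.

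## I. Introduction

The density $P_N(X)$ of a sum of $N$ independent, identically distributed variables describes the position of a random walker, the mass of a lattice system and many other additive observables. When the summands have a broad density $p$ with finite variance, typical values of the sum are Gaussian, while very large values come from one big jump [1]. For a tail $e^{-Kx^\alpha}$ with $0<\alpha<1$, the two mechanisms exchange dominance at a condensation transition [2,3]. We ask how accurately one formula can describe all of these regimes.

Classical theorems cover the whole half-line [2,4]. Local versions were proved by Borovkov and Mogulskii [5] and by Ercolani, Jansen and Ueltschi [6]. They use the Cramér series and identify the probabilities up to a factor $1+o(1)$, under smoothness or analyticity conditions on the tail. In Ref. [7], subleading corrections were calculated around the transition. They were found to change character at $\alpha=1/2$ for one-sided summands and at $\alpha=2/3$ for symmetric ones. In Ref. [8], corrections were calculated from the big-jump side.

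The closest work is that of Burov [9], who writes $p$ as a Gaussian plus a remainder and expands the $N$-fold convolution in powers of the remainder. The underlying identity is Bergström's expansion [10]. Burov showed numerically that its first truncations follow $P_N$ from the center to the tail, and argued that the first order contains the anomalous rate function. The relative error near the transition, however, was seen to grow with $N$, and no bound on it was given.

Our main result, Eq. (9), is an asymptotic formula for the largest relative error of this hierarchy. It decides when the approximation of Ref. [9] is uniformly valid and how many sectors are needed when it is not. It also shows how to choose the reference density so that a single convolution always suffices. The resulting approximations replace the factor $1+o(1)$ of the local theorems by an error of arbitrary polynomial order with a known constant. They remain valid for oscillating tails, which those theorems exclude.

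Section II defines the hierarchy and states the error law. Section III draws its consequences, and Sec. IV gives the proof. Section V discusses the results. Power-law tails are treated in Appendix A.

## II. Remainder Hierarchy and Its Error Law

Let $p$ be a probability density with mean zero and variance $\sigma^2$, and let $P_N=p^{*N}$. For some $0<\alpha<1$ and positive constants $C_0,c_0,K,x_0$, we assume

$$
p(x)\le C_0e^{-c_0|x|^\alpha}\quad(x\in\mathbb R),\qquad p(x)=e^{-Kx^\alpha-\ell(x)}\quad(x\ge x_0). \tag{1}
$$

The only condition on $\ell$ is that

$$
\omega(y):=\sup\{|\ell(x)-\ell(x')|:\ x,x'\ge x_0,\ |x-x'|\le y\}=o(y^\alpha),\qquad y\to\infty . \tag{2}
$$

This allows algebraic prefactors, lower powers in the exponent, and any measurable factor bounded away from $0$ and $\infty$. For example, it includes $p(x)\propto(2+\cos x)e^{-\sqrt{|x|}}$, which is not even a subexponential density, since $p(x+\pi)/p(x)\not\to1$.

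The reference $g$ is any probability density with mean zero, variance $\sigma^2$ and $g(x)\le Ce^{-c|x|}$. Reference [9] takes $g$ Gaussian. With $r=p-g$ and $G_n=g^{*n}$, the truncation of order $M$ is

$$
P_N^{(M)}=\sum_{m=0}^{M}\binom Nm\, r^{*m}*G_{N-m},\qquad\text{so that}\qquad P_N^{(1)}=N\,p*G_{N-1}-(N-1)G_N . \tag{3}
$$

We study its worst relative error,

$$
\mathcal E_N^{(M)}=\sup_{X\ge0}\left|1-\frac{P_N^{(M)}(X)}{P_N(X)}\right| . \tag{4}
$$

The restriction to $X\ge0$ accommodates one-sided summands. If the left tail also satisfies Eqs. (1) and (2), the results for $X\le0$ follow by reflection.

We first recall the variational problem behind the transition [2,3,7]. Put $\gamma=1/(2-\alpha)$ and $\beta=\alpha/(2-\alpha)$. At $X=\xi N^\gamma$, the rate function at speed $N^\beta$ is

$$
I(\xi)=\min_{\eta\ge0}\left[K\eta^\alpha+\frac{(\xi-\eta)^2}{2\sigma^2}\right]. \tag{5}
$$

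Here $\eta$ is the scaled jump, and $u=\xi-\eta$ is the displacement of the other summands, which we call the background. A jump $\eta>0$ costs no more than $\eta=0$ exactly when $\xi\ge\sigma^2K\eta^{\alpha-1}+\eta/2$. The right side has its unique minimum $\xi_c$ at $\eta_c$, where

$$
\eta_c=[2(1-\alpha)K\sigma^2]^\gamma,\qquad \xi_c=\frac{2-\alpha}{2(1-\alpha)}\,\eta_c . \tag{6}
$$

A positive minimizer of Eq. (5) satisfies $\xi=\eta+\sigma^2K\alpha\eta^{\alpha-1}$. Combined with the preceding inequality, this gives $\eta\ge\eta_c$, and on that range $\xi$ increases with $\eta$. Hence the optimal background is $u=\xi$ for $\xi<\xi_c$. At $\xi_c$ it drops to $\xi_c-\eta_c=\beta\xi_c$. For $\xi>\xi_c$ it has a unique value $u_\xi$, which decreases continuously from $\beta\xi_c$ to $0$.

Let $q\ge3$ be the first order at which the moments of $p$ and $g$ differ, and let $\Delta=\int x^qr(x)\,dx$. Such an order exists because $g$ is determined by its moments and $p\ne g$. For Gaussian $g$, $\Delta$ is the first nonzero cumulant of $p$ beyond the variance. Define

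$$
\nu=1-\frac{q(1-\alpha)}{2-\alpha},\qquad \lambda_N(u)=\frac{\Delta}{q!}\Big(\frac u{\sigma^2}\Big)^qN^\nu,\qquad \Lambda_N=\lambda_N(\xi_c), \tag{7}
$$

and note that $\nu<\beta$. For integer $m\ge1$ and real $z$, the regularized incomplete gamma function is

$$
Q_m(z)=1-e^{-z}\sum_{k<m}\frac{z^k}{k!}=\frac{z^m}{(m-1)!}\int_0^1t^{m-1}e^{-tz}\,dt . \tag{8}
$$

**Main result.** *Assume Eqs. (1) and (2). Let $M=M_N\ge1$ be any sequence of integers with $M\ln N=o(N^\beta)$. Then, as $N\to\infty$,*

$$
\boxed{\ \mathcal E_N^{(M)}=\max\Big\{\,|Q_{M+1}(\Lambda_N)|,\ |Q_M(\beta^q\Lambda_N)|\,\Big\}\;e^{o(M+N^\nu)} .\ } \tag{9}
$$

*At $X=\xi N^\gamma$ with $\xi$ fixed,*

$$
1-\frac{P_N^{(M)}(X)}{P_N(X)}=e^{o(M+N^\nu)}\times
\begin{cases}Q_{M+1}\big(\lambda_N(\xi)\big),&0<\xi<\xi_c,\\[2pt] Q_M\big(\lambda_N(u_\xi)\big),&\xi>\xi_c .\end{cases} \tag{10}
$$

*For $0<\xi<\xi_c$ one also has, with $\lambda=\lambda_N(\xi)$ and error factors uniform in $m$,*

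$$
\frac{P_N^{(M)}(X)}{P_N(X)}=\sum_{m=0}^M\frac{\lambda^me^{-\lambda}}{m!}\,e^{o(M+N^\nu)}+O\big(e^{-cN^\beta}\big). \tag{11}
$$

For fixed $M$ and $\nu\le0$, the factor $e^{o(M+N^\nu)}$ is $1+o(1)$.

Equation (11) says that the sectors of the hierarchy carry Poisson weights, which alternate in sign if $\lambda<0$. In the condensed phase one factor of $r$ is spent on the big jump. This lowers the index in Eq. (10) from $M+1$ to $M$.

We will use three elementary properties of Eq. (8). First, $|Q_m(z)|$ increases with $|z|$ on each half-line. The other two are

$$
|Q_m(\pm z)|\ge Q_m(z)\ge\frac{z^me^{-z}}{m!}\quad(z>0),\qquad
\left|\ln\frac{Q_m(\kappa z)}{Q_m(z)}\right|\le m|\ln\kappa|+|\kappa-1||z|\quad(\kappa>0). \tag{12}
$$

## III. Accuracy for Stretched-Exponential Densities

### A. Truncation at fixed order

For every fixed $M\ge1$,

$$
\mathcal E_N^{(M)}\to0\quad\Longleftrightarrow\quad\alpha<\alpha_q:=\frac{q-2}{q-1}. \tag{13}
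$$

Indeed, $\alpha<\alpha_q$ means $\nu<0$. Then $\Lambda_N\to0$, and Eq. (9) gives

$$
\mathcal E_N^{(M)}\sim\frac1{M!}\left[\frac{|\Delta|}{q!}\Big(\frac{\beta\xi_c}{\sigma^2}\Big)^qN^\nu\right]^M . \tag{14}
$$

At $\alpha=\alpha_q$, $\Lambda_N$ is a nonzero constant, so the error has a positive limit. For $\alpha>\alpha_q$ we show in Sec. III B that $\liminf\mathcal E_N^{(M)}\ge1$.

With a Gaussian reference, the threshold is $1/2$ for skewed summands and $2/3$ for symmetric summands with a nonzero fourth cumulant. These are the exponents at which the first Cramér correction becomes of order one on the scale $N^\gamma$ [6,7]. Equation (13) shows that no finite number of additional sectors moves the threshold.

The test density of Ref. [9], $p(x)=\frac14e^{-\sqrt{|x|}}$, has $\sigma^2=120$, $q=4$, $\Delta=9!-3\cdot120^2=319680$ and $\beta=1/3$. Therefore

$$
\sup_{X\in\mathbb R}\left|1-\frac{P_N^{(M)}(X)}{P_N(X)}\right|\sim\frac1{M!}\left[\frac{111}{16\,(120N)^{1/3}}\right]^M . \tag{15}
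$$

The dip near the transition, which deepens up to $N=500$ in Ref. [9], must thus eventually disappear. Here $\Lambda_N\approx114\,N^{-1/3}$, which falls below one only near $N=1.5\times10^6$.

The symmetric density $p(x)\propto e^{-|x|^{2/3}}$ lies on the threshold. It has $\Delta=\frac{243}2\sigma^2$ and $(\xi_c/\sigma^2)^4=128/(27\sigma^2)$, so $\Lambda_N=24$. For $0<\xi<\xi_c$, Eq. (11) gives $P_N^{(1)}/P_N\to(1+\lambda)e^{-\lambda}$ with $\lambda=24(\xi/\xi_c)^4$. Close to the transition this limit is less than $10^{-9}$.

If $\alpha>\alpha_q$ and $\Delta<0$, then $Q_2(\lambda_N(\xi))\to+\infty$. By Eq. (10), $P_N^{(1)}(\xi N^\gamma)$ is eventually negative for every $0<\xi<\xi_c$, so the first-order rate function of Ref. [9] is undefined there. An example is a centered uniform density with a small admixture of $e^{-|x|^\alpha}$, $\alpha>2/3$.

### B. Number of sectors above the threshold

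Let $\alpha>\alpha_q$, so that $|\Lambda_N|\to\infty$. Fix a tolerance in $(0,1)$, and let $M_*(N)$ be the smallest $M\ge1$ for which $\mathcal E_N^{(M)}$ meets it. Then, whatever the tolerance,

$$
M_*(N)\sim\begin{cases}\Lambda_N,&\Delta>0,\\ \mu_*|\Lambda_N|,&\Delta<0,\end{cases} \tag{16}
$$

where $\mu_*=3.591\ldots$ solves $\mu\ln\mu-\mu=1$. If $M\sim\mu|\Lambda_N|$ with $\mu$ beyond this threshold, then

$$
\ln\mathcal E_N^{(M)}\sim-\big(\mu\ln\mu-\mu+\operatorname{sgn}\Delta\big)\,|\Lambda_N| . \tag{17}
$$

To prove this, first take $\Delta>0$. For $m>z>0$, $Q_m(z)$ lies between $z^me^{-z}/m!$ and $(1-z/m)^{-1}$ times that value. Equation (9) and Stirling's formula then give Eq. (17). If instead $M\le(1-\epsilon)\Lambda_N$, choose $\xi<\xi_c$ with $\lambda_N(\xi)=(1-\epsilon/2)\Lambda_N$. The Poisson sum in Eq. (11) is then exponentially small in $N^\nu$. Hence $P_N^{(M)}/P_N\to0$ at this point.

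Now take $\Delta<0$. Equation (8) and the inequality $t\le e^{t-1}\le1$ on $[0,1]$ give

$$
\frac{m}{m+z}\,\frac{z^me^z}{m!}\le|Q_m(-z)|\le\frac{z^me^z}{m!}\qquad(z>0).
$$

By Eq. (9), Eq. (17) therefore holds whenever $M/|\Lambda_N|\to\mu\ge0$ with $\mu\ne\mu_*$. The error diverges for $\mu<\mu_*$ and vanishes for $\mu>\mu_*$. This proves Eq. (16). The same constant occurs in Szegő's analysis of the partial sums of the exponential series [11].

For any $\alpha$, we may also take $M=\lfloor N^\beta/\ln^2N\rfloor$ in Eq. (9). This gives $\ln\mathcal E_N^{(M)}\sim-(\beta-\nu)N^\beta/\ln N$.

### C. One convolution for every exponent

Equation (13) shows that the threshold can be raised by matching more moments. For each $L\ge2$ there is a mixture of $L$ Gaussians with $q=2L$. We use the classical moment construction [12].

Let $W$ be a standard normal variable. For polynomials $f$, define $\mathcal L_\tau(f)=\int p(x)\,\mathbb E f(x+i\tau W)\,dx$. On real polynomials of degree at most $L$, the form $\mathcal L_\tau(f^2)$ is positive definite at $\tau=0$, and hence for some $\tau>0$. Gauss quadrature supplies real nodes $x_j$ and weights $\pi_j>0$, $j=1,\dots,L$, that reproduce $\mathcal L_\tau$ through degree $2L-1$ and strictly underestimate $\mathcal L_\tau(x^{2L})$. Set

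$$
g(x)=\sum_{j=1}^L\frac{\pi_j}{\sqrt{2\pi\tau^2}}\,e^{-(x-x_j)^2/2\tau^2}.
$$

On polynomials, averaging over a shift $\tau W$ undoes averaging over an independent shift $i\tau W$. Thus $g$ and $p$ share their moments through order $2L-1$, and $\Delta>0$ at order $q=2L$. For $L>(2-\alpha)/(2-2\alpha)$, Eq. (14) gives

$$
\sup_{X\ge0}\left|1-\frac{N(p*G_{N-1})(X)-(N-1)G_N(X)}{P_N(X)}\right|\sim\frac{\Delta}{(2L)!}\Big(\frac{\beta\xi_c}{\sigma^2}\Big)^{2L}N^{\,1-2L\frac{1-\alpha}{2-\alpha}} . \tag{18}
$$

The reference does not depend on $N$ or $X$, and $G_N$ is again an explicit finite Gaussian mixture. Increasing $L$ makes the error smaller than any prescribed power of $N$, for every $0<\alpha<1$.

## IV. Derivation of the Error Law

We use truncation and exponential tilting, the standard tools of the subject [1,2]. The additional step is to express the error of the hierarchy through positive interpolating densities. This lets us compare it directly with the background density, without evaluating the Cramér series.

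Rescale so that $\sigma=1$, and write

$$
a=N^\gamma,\qquad\theta_N=a/N,\qquad v=N^\beta=a^\alpha=N\theta_N^2 .
$$

Then $N^\nu=N\theta_N^q=o(v)$. Throughout, $X=\xi a$, $y=ua$ and $N$ is large. The positive constants $c,C$ may change from line to line.

### A. Separation of the jumps

Fix $T>\max(\xi_c+1,\,2K+2)$. Then fix $\delta\in(0,\eta_c)$ with $2T\delta^{1-\alpha}\le c_0/2$. Define

$$
s=p\,\mathbf 1_{|x|\le\delta a},\qquad b=p-s,\qquad\rho=s-g,\qquad S_n=s^{*n},\qquad E_{n,m}=\sum_{k\ge m}\binom nk\rho^{*k}*G_{n-k}.
$$

For $m\le0$ we have $E_{n,m}=S_n$. Since $r=b+\rho$, collecting the terms of total degree greater than $M$ in $b$ and $\rho$ gives

$$
P_N-P_N^{(M)}=\sum_{j=0}^N\binom Nj\,b^{*j}*E_{N-j,\,M+1-j},\qquad P_N=\sum_{j=0}^N\binom Nj\,b^{*j}*S_{N-j}. \tag{19}
$$

Let $f_t=(1-t)g+ts\ge0$ for $0\le t\le1$. For $m\ge1$, Taylor's formula for $t\mapsto f_t^{*n}$ reads

$$
E_{n,m}=m\int_0^1(1-t)^{m-1}A_{n,m,t}\,dt,\qquad A_{n,m,t}=\binom nm\rho^{*m}*f_t^{*(n-m)} . \tag{20}
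$$

### B. Error of the background

Write $\hat f(z)=\int e^{zx}f(x)\,dx$, with $z=\theta+ik$ and $|\theta|\le2T\theta_N$. By the choice of $\delta$, $e^{\theta x}f_t(x)\le Ce^{-c|x|^\alpha}$ and $\hat f_t(\theta)\to1$, uniformly in $t$ and $\theta$. It follows that

$$
|\hat f_t(\theta+ik)|\le\hat f_t(\theta)\,e^{-c\min(k^2,1)},\qquad\int|\hat f_t(\theta+ik)|^2dk\le C . \tag{21}
$$

The second bound follows from Plancherel's theorem. For the first, note that $1-|\hat f_t(\theta+ik)/\hat f_t(\theta)|^2$ is the mean of $1-\cos kx$ under the symmetrized tilted density. That density is uniformly bounded and has mass at least $3/4$ in a fixed interval. The part of this interval on which $1-\cos kx<c\min(k^2,1)$ has length $O(\sqrt c)$, uniformly in $k$. For small $c$ it therefore carries mass at most $1/4$, which gives the bound.

Derivatives of $\hat s$ and $\hat g$ of any fixed order are bounded in the strip. Each fixed moment of $b$ is $O(e^{-cv})$. Hence, for small $|z|$ in the strip,

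$$
\hat\rho(z)=\frac{\Delta z^q}{q!}+O(|z|^{q+1}+e^{-cv}),\qquad\psi_t(z):=\ln\hat f_t(z)=\frac{z^2}2+O(|z|^3+e^{-cv}), \tag{22}
$$

with the corresponding expansions for the first two derivatives. Fourier inversion gives

$$
A_{n,m,t}(y)=\binom nm\int_{-\infty}^\infty\frac{dk}{2\pi}\,\hat\rho(z)^m\hat f_t(z)^{n-m}e^{-zy}. \tag{23}
$$

**A bound for all $y$.** Let $N-M\le n\le N$ and $1\le m\le M+1$. Fix $\kappa\in(0,2T]$ and take $|\theta|\le\kappa\theta_N$. For $|k|\le1$,

$$
|\hat\rho(z)|\le C(\kappa\theta_N+|k|)^q\le C(\kappa\theta_N)^qe^{q|k|/(\kappa\theta_N)} .
$$

Because $m=o(v)$,

$$
\int e^{qm|k|/(\kappa\theta_N)-cNk^2}dk\le CN^{-1/2}e^{Cm^2/(\kappa^2v)}\le C\,2^mN^{-1/2}.
$$

By Eq. (21), the range $|k|>1$ contributes at most $C^me^{-cN}\hat f_t(\theta)^{n-m}e^{-\theta y}$ to the integral in Eq. (23). This is negligible because $m\ln N=o(N)$. Finally, $\hat f_t=\hat s-(1-t)\hat\rho$ implies $\hat f_t(\theta)^{n-m}\le2^m\hat s(\theta)^ne^{C\kappa^qN^\nu}$. Equations (20) and (23) now give

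$$
|E_{n,m}(y)|\le\frac{(C\kappa^qN^\nu)^m}{m!}\,e^{C\kappa^qN^\nu}\,\frac{\hat s(\theta)^ne^{-\theta y}}{\sqrt N}, \tag{24}
$$

for $N\ge N_0(\kappa)$, with $C$ independent of $\kappa$.

The product of the first two factors is at most $e^{2C\kappa^qN^\nu}=e^{o(v)}$. We also have the direct bound $S_n(y)\le C\hat s(\theta)^{n-1}e^{-\theta y}$ for every $n\ge1$. Optimizing over $|\theta|\le T\theta_N$ shows that all the functions $E_{n,m}$ and $S_n$ in Eq. (19) with $n\ge1$ obey

$$
|E_{n,m}(y)|,\ S_n(y)\le e^{-vJ(u)+o(v)},\qquad J(u)=\max_{|\phi|\le T}\Big(\phi u-\frac{\phi^2}2\Big), \tag{25}
$$

uniformly in $n$, $m$ and $u$. Here $J(u)=u^2/2$ for $|u|\le T$, and $J(u)\ge T|u|/2$ otherwise.

**Saddle-point evaluation.** Fix a small $\epsilon>0$. The estimates that follow are uniform in $n\in\{N-1,N\}$, $0\le m\le M+1$, $0\le t\le1$ and $\epsilon\le|u|\le T$. On the rectangle $\frac12\le\theta/(u\theta_N)\le\frac32$, $|k|\le\theta_N$, the function $\hat\rho$ has no zeros. There we define

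$$
H(z)=m\ln[\pm\hat\rho(z)]+(n-m)\psi_t(z)-zy,
$$

where $\pm$ is the sign of $\Delta u^q$. The logarithm contributes $O(m/\theta_N)=o(a)$ to $H'$ and $O(m/\theta_N^2)=o(N)$ to $H''$. Therefore

$$
H'(z)=Nz-y+o(a),\qquad H''(z)=N+o(N).
$$

On the real segment, $H$ thus has a unique minimum $\theta_*=(u+o(1))\theta_N$.

Take $\theta=\theta_*$ in Eq. (23), and divide the integrand by its value at $k=0$. For $|k|\le\theta_N$ the quotient is $\exp[-(1+o(1))Nk^2/2]$. For $\theta_N\le|k|\le1$ its modulus is at most

$$
(C|k|/\theta_N)^{qm}e^{-cNk^2}\le e^{Cmk^2/\theta_N^2-cNk^2}\le e^{-cNk^2/2}.
$$

The range $|k|>1$ contributes at most $C(C/\theta_N)^{qm}e^{-cN}$. Since $N\theta_N^2\to\infty$,

$$
A_{n,m,t}(y)=(1+o(1))\,(\pm1)^m\binom nm\frac{e^{H(\theta_*)}}{\sqrt{2\pi N}} . \tag{26}
$$

When $m=0$ there is no logarithm, so the argument works on $|\theta|\le2T\theta_N$ and covers all $|u|\le T$. Let $H_0$ and $\theta_0$ denote the phase and the saddle point for $m=0$, $t=1$. Then $\theta_0=(u+o(1))\theta_N$ and

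$$
S_n(y)=(1+o(1))\frac{\hat s(\theta_0)^ne^{-\theta_0y}}{\sqrt{2\pi N}}=e^{-vu^2/2+o(v)},\qquad|u|\le T . \tag{27}
$$

To compare Eqs. (26) and (27), put $U=H-H_0=m\ln|\hat\rho|+n(\psi_t-\psi_1)-m\psi_t$ on the real segment. Since $\theta_*$ minimizes $H$ and $\theta_0$ minimizes $H_0$,

$$
U(\theta_*)\le H(\theta_*)-H_0(\theta_0)\le U(\theta_0).
$$

At both points $N\hat\rho=(1+o(1))\lambda$, where $\lambda=\lambda_N(u)$, and $\psi_t-\psi_1=-(1-t)\hat\rho+O(\hat\rho^2)$. Both bounds therefore equal $m\ln(|\lambda|/N)-(1-t)\lambda+o(m+N^\nu)$. Using $\binom nm=e^{o(m)}N^m/m!$, we obtain

$$
\frac{A_{n,m,t}(y)}{S_n(y)}=\frac{\lambda^m}{m!}\,e^{-(1-t)\lambda}\,e^{o(M+N^\nu)} . \tag{28}
$$

The sign does not depend on $t$, so there is no cancellation in the integral of Eq. (20). Comparison with Eq. (8) gives, for $m\ge1$,

$$
\frac{E_{n,m}(y)}{S_n(y)}=Q_m\big(\lambda_N(u)\big)\,e^{o(M+N^\nu)},\qquad\epsilon\le|u|\le T . \tag{29}
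$$

For $|u|\le\epsilon$, use Eq. (24) with $\theta=\theta_0$ and $\kappa=2\epsilon$, and divide by Eq. (27). By Eq. (12), the result is at most $Q_m(C\epsilon^qN^\nu)e^{2C\epsilon^qN^\nu}$. For small $\epsilon$, monotonicity then gives

$$
\frac{|E_{n,m}(y)|}{S_n(y)}\le|Q_m(\beta^q\Lambda_N)|\,e^{C\epsilon N^\nu},\qquad|u|\le\epsilon . \tag{30}
$$

### C. Reduction to zero or one jump

Extend $\ell$ by $\ell(x)=\ell(x_0)$ for $x<x_0$. Put $w(x)=\exp[-Kx_+^\alpha-\ell(x)]$, where $x_+=\max(x,0)$. Split $b=b_++b_-$ according to the sign of $x$, so that $b_+=w\,\mathbf 1_{x>\delta a}$.

For $\delta a<x'\le x/2$, concavity gives $x^\alpha\le(x-x')^\alpha+\alpha x'^\alpha$. Hence

$$
\frac{w(x')\,w(x-x')}{w(x)}\le C\exp\big[-K(1-\alpha)x'^\alpha+2\omega(x')\big].
$$

Integrating over $x'$ and using Eq. (2), we find $b_+*b_+\le e^{-cv}b_+$.

The function $w$ is constant on the negative axis, and $w(x+x')\le w(x)e^{\omega(x')}$ for $x'\ge0$. Equations (1) and (2) therefore give $b_-\le e^{-cv}w$ and $b_-*w\le e^{-cv}w$. Expanding $(b_++b_-)^{*j}$ and decreasing $c$ to absorb the binomial coefficients, we obtain

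$$
Nb_-\le e^{-cv}w,\qquad\binom Nj\,b^{*j}\le e^{-(j-1)cv}w\quad(j\ge2). \tag{31}
$$

Next define

$$
Z(X)=e^{-\ell(X)-vI(\xi)},\qquad F(\xi,u)=K(\xi-u)_+^\alpha+J(u)-I(\xi).
$$

We have $|\ell(X-y)-\ell(X)|\le(1+|u|)\,\omega(a)$ and $\omega(a)=o(v)$. Thus any function $E$ covered by Eq. (25) satisfies

$$
w(X-y)\,|E(y)|\le Z(X)\exp\big[-vF(\xi,u)+(1+|u|)\,o(v)\big], \tag{32}
$$

uniformly in $X\ge0$ and $y\in\mathbb R$. Setting $y=X$ gives a bound on the terms $j=0$ of Eq. (19), since $w(0)$ is a positive constant.

There is a matching lower bound,

$$
P_N(X)\ge Z(X)\,e^{-o(v)}\qquad\text{uniformly in }X\ge0 . \tag{33}
$$

For $\xi\le\xi_c$ it follows from $P_N\ge S_N$, Eq. (27) and $\ell(X)=o(v)$. For $\xi>\xi_c$, use $P_N\ge Nb_+*S_{N-1}$ and keep only $u_\xi a-1\le y\le u_\xi a$. On this interval $X-y\ge\eta_ca>\delta a$, and by Eq. (27) the integrand is $Z(X)e^{o(v)}$.

It remains to locate the zeros of $F$. Since $I(\xi)\le K\xi^\alpha\le K(\xi-u)_+^\alpha+K|u|^\alpha$, the choice of $T$ gives $F\ge|u|$ for $|u|\ge T$. On the compact set $[0,\infty]\times[-T,T]$, $F$ extends to a continuous nonnegative function with $F(\infty,u)=u^2/2$. By Sec. II, its zeros are

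$$
u=\xi\quad(0\le\xi\le\xi_c),\qquad u=u_\xi\quad(\xi_c\le\xi\le\infty),
$$

where $u_{\xi_c}=\beta\xi_c$ and $u_\infty=0$. On any closed set that avoids these zeros, $F\ge c(1+|u|)$.

By Eqs. (31)–(33), the terms of Eq. (19) that contain $b_-$ or have $2\le j<N$ sum to $O(e^{-cv})P_N(X)$. The same holds for $j=N$, because $w(X)\le Z(X)$. The term $j=0$ is equally small for $\xi\ge\xi_c+\epsilon$. In the remaining term, $b_+$ forces $u\le\xi-\delta$, so only the zeros $u=u_\xi\in[0,\beta\xi_c]$ are accessible. Therefore, uniformly in $X\ge0$ and with $c$ depending on $\epsilon$,

$$
\begin{aligned}
P_N(X)-P_N^{(M)}(X)={}&\mathbf 1_{\xi\le\xi_c+\epsilon}\,E_{N,M+1}(X)\\
&+N\int_{-\epsilon a}^{(\beta\xi_c+\epsilon)a}b_+(X-y)\,E_{N-1,M}(y)\,dy+O(e^{-cv})P_N(X).
\end{aligned} \tag{34}
$$

The same formula holds for $P_N(X)$, with $S_N$ and $S_{N-1}$ in place of the two functions $E$. For fixed $\xi<\xi_c$, the same argument lets us drop the integral. For fixed $\xi>\xi_c$, it lets us drop the first term and integrate only over $|u-u_\xi|\le\epsilon$.

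### D. Completion of the proof

Divide Eq. (34) by $P_N(X)$ and compare it with its counterpart for $P_N$. Up to an additive $O(e^{-cv})$, the relative error is an average of the ratios $E_{N,M+1}/S_N$ and $E_{N-1,M}/S_{N-1}$. The weights are nonnegative and have total mass $1-O(e^{-cv})$.

The additive error is negligible. Indeed, for fixed $u\ne0$ and $1\le m\le M+1$, monotonicity and Eq. (12) give

$$
|Q_m(\lambda_N(u))|\ge\frac{\min(1,|\lambda_N(u)|)^m}{e\,m!}\ge e^{-CM\ln N}=e^{-o(v)} .
$$

For fixed $0<\xi<\xi_c$, Eq. (29) now gives the first line of Eq. (10). Equation (11) follows from Eq. (28) at $t=0$, because $S_N-E_{N,M+1}=\sum_{m\le M}A_{N,m,0}$.

For fixed $\xi>\xi_c$, take $\epsilon<u_\xi/2$. All the ratios in the average then have the same sign. By Eqs. (29) and (12), each is within a factor $e^{C\epsilon(M+N^\nu)}$ of $Q_M(\lambda_N(u_\xi))$. Letting $\epsilon\to0$ after $N\to\infty$ proves the second line of Eq. (10).

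For general $X\ge0$, Eqs. (29), (30) and (12) bound every ratio in the average by

$$
\max\big\{|Q_{M+1}(\Lambda_N)|,\,|Q_M(\beta^q\Lambda_N)|\big\}\,e^{C\epsilon(M+N^\nu)},
$$

with $C$ independent of $\epsilon$. This is the upper bound in Eq. (9). For the lower bound, apply Eq. (10) at $\xi=\xi_c\pm\epsilon$, use Eq. (12), and let $\epsilon\to0$, recalling that $u_\xi\to\beta\xi_c$ as $\xi\downarrow\xi_c$. This completes the proof.

## V. Discussion

The accuracy of the remainder hierarchy is controlled by one number, $\Lambda_N$. It measures the first moment mismatch between $p$ and the reference, accumulated over $N$ summands at the tilt reached at the transition. When $\Lambda_N\to0$, every truncation of order $M\ge1$ is uniformly accurate. When $|\Lambda_N|\to\infty$, the number of sectors must grow in proportion to $|\Lambda_N|$. Matching more moments always restores the first situation.

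The rate function (5), the transition point (6) and the role of the Cramér corrections are known [2,3,5–7]. To our knowledge, the error law (9) and its consequences (13)–(18) are new. The proof also identifies the source of the crossover error at large $N$. Configurations with two summands of order $N^\gamma$ have relative weight $O(e^{-cN^\beta})$, far below the error (9). What the higher sectors correct is the non-Gaussian shape of the background.

Our statements are asymptotic, and we give no explicit estimate of the $o(\cdot)$ terms at a specified $N$. The example leading to Eq. (15) shows that the approach to the limit can be slow. It would be useful to optimize the mixture reference at moderate $N$. Another open direction is to find the corresponding error law for continuous-time random walks, where $N$ is itself random.

## Appendix A: Power-law densities

For power-law tails the Gaussian hierarchy has no threshold. Leading-order local asymptotics for regularly varying tails are given in Refs. [13,14]. Here we need only two-sided bounds on $p$.

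Let $p$ have mean zero and unit variance, and let $g$ be the standard Gaussian. For some $\zeta>2$, assume that $p(x)\le C(1+|x|)^{-1-\zeta}$ everywhere and that $p(x)\ge c|x|^{-1-\zeta}$ for large $|x|$. Let $h$ be the smallest integer below $\zeta$ with $\int x^hr\,dx\ne0$, and put $h=\zeta$ if there is none. In both cases $h>2$. We show that, for fixed $M\ge1$ and large $N$,

$$
\sup_{X\in\mathbb R}\left|1-\frac{P_N^{(M)}(X)}{P_N(X)}\right|\le N^{-M(h-2)/2}(\ln N)^C . \tag{A1}
$$

For the example $\zeta=3$ of Ref. [9], the bound is $N^{-M/2}(\ln N)^C$. We do not claim that it is sharp.

We use Eqs. (19) and (20) with the cutoff $R=\sqrt N/\ln N$ in place of $\delta a$, and set $\chi=NR^{-h}\ln N\to0$. For $|\theta|\le1/R$ we have $e^{\theta x}f_t(x)\le C(1+|x|)^{-1-\zeta}$, so the proof of Eq. (21) still applies.

Subtracting from $e^{zx}$ its Taylor terms of degree less than $h$ leaves $O(|zx|^he^{|\theta x|})$. The moment of $\rho$ of order $j<h$ is $O(R^{j-\zeta})$, and $\int|x|^he^{|\theta x|}|\rho|\,dx\le C\ln N$. Hence $N|\hat\rho(z)|\le C\chi(1+R|k|)^h$, and in particular $\hat f_t(\theta)^n\le Ce^{N\theta^2/2}$ for $n\le N$. Insert these bounds in Eq. (23), using $|\hat\rho|\le C$ for $|k|>1$. For $N-M\le n\le N$ and $1\le m\le M+1$, the result is

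$$
|E_{n,m}(y)|\le C\chi^mN^{-1/2}e^{N\theta^2/2-\theta y},\qquad|\theta|\le1/R . \tag{A2}
$$

For $|y|\le N/R$, the choice $\theta=y/N$ gives $|E_{n,m}|\le C\chi^mG_N$. Since $E_{n,1}=S_n-G_n$, it follows that $S_N\ge G_N/2$ on this range, and that $S_{N-1}(y)\ge cN^{-1/2}$ for $|y|\le\sqrt N$.

Now put $w(x)=(R+|x|)^{-1-\zeta}$. The set on which $|y|\le\sqrt N$ and $|X-y|>R$ has length at least $\sqrt N$. Therefore

$$
P_N(X)\ge N(b*S_{N-1})(X)\ge cN\,w(X)\,(\ln N)^{-1-\zeta}. \tag{A3}
$$

Consider the term $j=0$ of the error in Eq. (19). For $|X|\le N/R$ it is at most $C\chi^{M+1}S_N\le C\chi^{M+1}P_N$. For larger $|X|$ we have $|X|/R\ge\ln^2N$. Equation (A2) with $\theta=\pm1/R$ then bounds the term by $e^{-|X|/2R}\chi^{M+1}\le\chi^{M+1}w(X)$.

For $j\ge1$, the inequalities $b\le Cw$ and $w*w\le CR^{-\zeta}w$ give $\binom Njb^{*j}\le CN(C\chi)^{j-1}w$. Moreover, $w(X-y)\le w(X)(1+|y|/R)^{1+\zeta}$. Take $\theta=\pm N^{-1/2}$, and use Eq. (A2) for $m\ge1$ and $\hat s(\theta)^n\le C$ for $m\le0$. This yields

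$$
\int|E_{n,m}(y)|\,(1+|y|/R)^{1+\zeta}dy\le C\chi^{\max(m,0)}(\ln N)^{1+\zeta}.
$$

The terms with $j\ge1$ therefore sum to at most

$$
CNw(X)(\ln N)^{1+\zeta}\sum_{j\ge1}(C\chi)^{j-1}\chi^{\max(M+1-j,\,0)}\le C\chi^MNw(X)(\ln N)^{1+\zeta}.
$$

Dividing by Eq. (A3) and using $\chi=N^{1-h/2}(\ln N)^{h+1}$ proves Eq. (A1).
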